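\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator*{\argmax}{arg\,max}

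\begin{document}
\title{Robust perfect equilibrium in large games\\ with general action sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Qiao, Sun and Sun introduced robust perfect equilibrium for games with a continuum of players and a common finite action set. This paper determines how far their two main theorems extend when each player chooses from her own closed subset of a compact metric space $A$. For every $A$, a robust perfect equilibrium is ex post robust perfect, and is admissible and aggregate robust in a limit sense. A pure robust perfect equilibrium always exists, and so does a symmetric equilibrium whose realizations are almost surely robust perfect; no perturbation of the player space is needed. Exact admissibility can be guaranteed if and only if $A$ is finite. A symmetric robust perfect equilibrium can be guaranteed if and only if $A$ is countable. The latter failure occurs with three actions per player, and no change of definition that keeps aggregate robustness can repair it. We also show that the players cannot always share one sequence of perturbations, and we characterize the robust perfect equilibria of games with finitely many populations and actions, including congestion games.
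\end{abstract}

\newpage
\tableofcontents
\setlength{\parskip}{2pt}

\section{Introduction}
\label{sec:intro}

Games with a continuum of players describe situations in which everyone reacts to an aggregate that nobody can move. Road traffic is the standard case.\footnote{See \cite{Wardrop1952} for traffic, and \cite{Schmeidler1973} and \cite{MasColell1984} for the general model.} A Nash equilibrium of such a game may use weakly dominated actions, and the trembles of \cite{Selten1975} need not remove them, because independent mistakes leave no uncertainty in the aggregate. \cite{CQSS2022}, hereafter CQSS, address this problem with \emph{robust perfect equilibrium}, which perturbs the strategies, the set of rational players and the perceived aggregate. They prove two main theorems for a common finite action set. First, a robust perfect equilibrium is a Nash equilibrium that is admissible, aggregate robust and ex post robust perfect. Second, one exists in symmetric mixed strategies, and one exists in pure strategies.

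Many applications do not have a common finite action set. Drivers choose departure times as well as routes, and what a trader can do depends on where she is. CQSS state without proof that their main results carry over to heterogeneous and possibly infinite action sets.\footnote{See the footnote on the action set in their Subsection~2.1. References to parts of CQSS follow the version arXiv:1912.12908.} The purpose of this paper is to settle that statement for compact action sets. Much of it is true, but an important part is false.

The following game shows what goes wrong. There is a continuum of local markets $t\in[0,1]$, each with its own traders. A trader can buy ($k=1$), sell ($k=-1$) or abstain ($k=0$). Let $z$ be the total mass of abstainers, and let the signed measure $m$ record buyers minus sellers across markets. A trader in market $t$ earns
$$ k\,d_t-\tfrac12|k|\,|d_t|,\qquad\text{where}\quad d_t=\frac{z}{1+t}-\int e^{ts}\dif m(s). $$
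We show in Subsection~\ref{sec:ex2} that in every equilibrium nobody abstains, and buyers balance sellers in almost every market. If identical traders are to use the same strategy, each must therefore toss a fair coin between buying and selling. The coin yields $-\frac12|d_t|$, so it is weakly dominated by abstaining and is not optimal against any full-support perturbation of the aggregate. Hence no symmetric equilibrium is aggregate robust. Since each player has only three actions, this conclusion does not depend on how perfection is defined for infinite action sets.

Our main results give the complete picture when the action sets are closed subsets of a compact metric space $A$. Theorem~\ref{thm:prop} shows that every robust perfect equilibrium is a Nash equilibrium and is ex post robust perfect. It is also admissible and aggregate robust in a limit sense, which is the exact sense for finite action sets. Theorem~\ref{thm:exist} shows that every game has a pure robust perfect equilibrium, and a symmetric equilibrium whose realizations are almost surely robust perfect. A symmetric robust perfect equilibrium exists if there are countably many actions or countably many kinds of players. Theorem~\ref{thm:sharp} shows that the qualifications cannot be dropped: exact admissibility is guaranteed precisely when $A$ is finite, and symmetric existence precisely when $A$ is countable.

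We also sharpen the results in the original finite setting. CQSS allow a small set of irrational players, and use that freedom to prove the ex post property. Both theorems turn out to hold without it. Next, their definition lets each player use her own subsequence of perturbations. A two-action game shows that this is unavoidable, although a common sequence exists whenever the payoffs span a finite-dimensional space. Finally, CQSS show that the converse of their first theorem fails. We find the missing condition for games with finitely many populations and actions. In a congestion game with one origin and one destination, a Wardrop equilibrium is robust perfect if and only if its flow, viewed as a mixed action, is not weakly dominated.

The closest earlier work on infinite action sets is \cite{SZ2020}, who build on \cite{Rath1994,Rath1998}. They obtain limit admissible pure perfect and proper equilibria under a richness condition on the player space. As CQSS explain in their Remark~2, a pure action there need only lie in the support of a limit of perturbed strategies, and neither aggregate robustness nor ex post perfection is considered. Here the pure action must itself be such a limit. Our treatment of infinite action sets follows the strong perfection and limit admissibility of \cite{SS1995}.\footnote{\cite{Flesch2025} give a general definition of perfection by approximating best responses. \cite{CDZ2026} adapt it to mean field games, where the population's controls are perturbed and the aggregate remains deterministic. \cite{SG2026} require optimality at all nearby aggregates in finite population games, a condition that may leave no equilibrium.} The dividing line in Theorem~\ref{thm:sharp} resembles the one for \emph{pure} Nash equilibria on the Lebesgue interval, due to \cite{KS1995} and \cite{KRS1997}. Our player spaces are rich enough for pure equilibria to exist, and the line reappears for \emph{mixed} equilibria once they must be symmetric and robust.

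Section~\ref{sec:main} sets up the model and states the three theorems. Section~\ref{sec:examples} presents three counterexamples. Section~\ref{sec:app} treats population games, congestion games and common perturbations. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Robust perfect equilibria}
\label{sec:main}

We describe the model in Subsection~\ref{sec:defs} and the two desired properties in Subsection~\ref{sec:props}. Subsection~\ref{sec:results} defines the equilibrium concept and states the results. For a common finite action set, all the notions reduce to those of CQSS.

\subsection{Basic definitions}
\label{sec:defs}

A \emph{player space} is a complete atomless probability space $(I,\cI,\lambda)$. As in CQSS, we assume that it has a rich Fubini extension with some sample space $(\Omega,\cF,\bP)$; see Subsection~\ref{sec:background}. For a Polish space $X$, let $\cM(X)$ be the set of Borel probability measures on $X$ with the weak topology.

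Let $(A,\rho)$ be a nonempty compact metric space and $\Delta=\cM(A)$. An element of $\Delta$ serves both as a mixed action and as a \emph{societal summary}. A \emph{characteristic} is a pair $c=(A_c,u_c)$, where $A_c\subseteq A$ is nonempty and closed and $u_c\colon A\times\Delta\to\bR$ is continuous. With the Hausdorff metric and the sup norm, the characteristics form a Polish space $\cC$. A \emph{large game} consists of a player space and a measurable map $G\colon I\to\cC$. We write $G(i)=(A_i,u_i)$ and $\kappa=\lambda G^{-1}$.

A \emph{belief} is an element $\mu$ of $\cM(\Delta)$, and a summary $\tau$ is identified with the belief $\delta_\tau$. Payoffs extend to mixed actions and beliefs by integration. Put
$$ \Br_c(\mu)=\argmax_{a\in A_c}u_c(a,\mu),\qquad \Br_i=\Br_{G(i)}. $$
A mixed action $\sigma$ is a \emph{best response} to $\mu$ if $\sigma(\Br_c(\mu))=1$.

A \emph{strategy profile} is a measurable map $h\colon I\to\Delta$ with $h(i)(A_i)=1$ for almost all $i$. Its summary is $s(h)=\int_I h(i)\dif\lambda(i)$. It is \emph{pure} if each $h(i)$ is a Dirac measure, and we then identify it with a map from $I$ to $A$. It is \emph{symmetric} if $G(i)=G(j)$ implies $h(i)=h(j)$. It is a \emph{Nash equilibrium} if $h(i)$ is a best response to $s(h)$ for almost all $i$.

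The players' independent randomizations are modeled by a process $g\colon I\times\Omega\to A$ that is measurable on the Fubini extension and essentially pairwise independent. We say that $g$ \emph{represents} $h$ if $\bP g_i^{-1}=h(i)$ for almost all $i$, and we call the pure profiles $g_\omega=g(\cdot,\omega)$ its \emph{realizations}. By Lemmas~\ref{lem:univ} and~\ref{lem:ELLN} below, every $h$ is represented by some $g$, and $s(g_\omega)=s(h)$ almost surely. Expected payoffs thus depend only on $h$, so we state the definitions for $h$.\footnote{CQSS call $h$ a randomized and $g$ a mixed strategy profile. Their Proposition~5 records that the two formulations are equivalent.}

\subsection{Admissibility and aggregate robustness}
\label{sec:props}

A pure or mixed action $\sigma\in\cM(A_i)$ is \emph{weakly dominated} for player $i$ if some $\xi\in\cM(A_i)$ satisfies $u_i(\xi,\tau)\ge u_i(\sigma,\tau)$ for all $\tau\in\Delta$, with strict inequality for some $\tau$. The strict inequality then holds on an open set. Consequently,
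\begin{equation}
\label{eq:undom}
\text{a best response to a full-support belief is not weakly dominated.}
\end{equation}
Let $W_i$ be the set of pure actions in $A_i$ that are not weakly dominated for $i$.

\begin{defn}[Admissibility]
A profile $h$ is \emph{admissible} if $h(i)$ is concentrated on $W_i$ for almost all $i$. It is \emph{limit admissible} if $h(i)$ is concentrated on the closure $\overline{W_i}$ for almost all $i$.
\end{defn}

\begin{defn}[Aggregate robustness]
A profile $h$ is \emph{limit aggregate robust} if, for almost every $i$, there are full-support beliefs $\mu^n\to\delta_{s(h)}$ and best responses $\sigma^n$ of player $i$ to $\mu^n$ with $\sigma^n\to h(i)$. It is \emph{aggregate robust} if one can take $\sigma^n=h(i)$ for all $n$.
\end{defn}

If $A_i$ is finite, then $W_i$ is closed. Moreover, $\sigma^n$ eventually charges every action in $\supp h(i)$, so $h(i)$ is itself a best response to $\mu^n$ for large $n$. The limit notions therefore agree with the exact ones for finite action sets.

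\subsection{The equilibrium concept and the main results}
\label{sec:results}

\begin{defn}[$\eps$-robust perfect equilibrium]
\label{def:eps}
Let $\eps\in(0,1)$. A profile $h$ is an \emph{$\eps$-robust perfect equilibrium} if
\begin{enumerate}[label=(\roman*)]
\item $\supp h(i)=A_i$ for almost all $i$;
\item there are a set $I^\eps\in\cI$ of \emph{rational} players with $\lambda(I^\eps)>1-\eps$ and a full-support belief $\nu$ such that, with $\mu=(1-\eps)\delta_{s(h)}+\eps\nu$,
$$ h(i)\bigl(\Br_i(\mu)\bigr)\ge1-\eps\quad\text{for all }i\in I^\eps. $$
\end{enumerate}
\end{defn}

\begin{defn}[Robust perfect equilibrium]
\label{def:RPE}
A profile $h$ is a \emph{robust perfect equilibrium} if there are profiles $h^n$ and numbers $\eps_n\to0$ such that
\begin{enumerate}[label=(\roman*)]
\item $h^n$ is an $\eps_n$-robust perfect equilibrium with a set $I^n$ of rational players;
\item for almost every $i$, there is a subsequence along which $i\in I^n$ and $h^n(i)\to h(i)$;
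\item $s(h^n)\to s(h)$.
\end{enumerate}
It is \emph{fully rational} if this can be achieved with $\lambda(I^n)=1$ for all $n$.
\end{defn}

CQSS bound the probability of each inferior action by $\eps$, whereas we bound their total probability. For finite $A$ this changes $\eps$ by a factor of at most $|A|$ and does not affect Definition~\ref{def:RPE}. They also use a perturbation function on $\Delta$, of which only the value $\mu$ at $s(h)$ matters.

A profile $h$ is \emph{ex post robust perfect} if, for every $g$ representing $h$, almost every realization $g_\omega$ is a pure robust perfect equilibrium. The first result extends Theorem~1 of CQSS.

\begin{thm}
\label{thm:prop}
Let $h$ be a robust perfect equilibrium of a large game.
\begin{enumerate}[label=(\arabic*)]
\item The profile $h$ is a limit admissible and limit aggregate robust Nash equilibrium. It is admissible and aggregate robust if almost every $A_i$ is finite.
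\item The profile $h$ is ex post robust perfect. If it is fully rational, so are almost all its realizations.
\end{enumerate}
\end{thm}

The second result extends their Theorem~2.

\begin{thm}
\label{thm:exist}
Let $G$ be a large game.
\begin{enumerate}[label=(\arabic*)]
\item $G$ has a fully rational pure robust perfect equilibrium.
\item $G$ has a symmetric Nash equilibrium that is limit admissible and ex post robust perfect, with almost all realizations fully rational.
\item Suppose that there is a countable set $D\subseteq A$ such that almost every $i$ satisfies $A_i\subseteq D$ or $\kappa(\{G(i)\})>0$. Then $G$ has a fully rational symmetric robust perfect equilibrium.
\end{enumerate}
The symmetric profiles in (2) and (3) can be chosen as Borel functions of the characteristic.
\end{thm}

Part (2) preserves the practical content of symmetric existence in every game. Identical players use the same lottery, and the outcome is almost surely robust perfect. The next result shows that the lottery itself cannot always be made robust. Throughout, ``countable'' includes ``finite''.

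\begin{thm}
\label{thm:sharp}
Fix a compact metric space $A$, and consider all large games with actions in $A$.
\begin{enumerate}[label=(\arabic*)]
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is finite;
\item in every game, every robust perfect equilibrium is admissible and aggregate robust;
\item every game has an admissible Nash equilibrium.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is countable;
\item every game has a symmetric robust perfect equilibrium;
\item every game has a symmetric Nash equilibrium that is limit aggregate robust.
\end{enumerate}
\end{enumerate}
Both parts remain true for the class of games with $A_i=A$ for all $i$. Part (2) also remains true for the class of games in which each player has at most three actions.
\end{thm}

Neither condition (c) mentions robust perfection. The two boundaries therefore apply to any refinement that is meant to have these properties.

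\section{Examples}
\label{sec:examples}

The first two examples supply the negative parts of Theorem~\ref{thm:sharp}. The third shows that the player-dependent subsequences in Definition~\ref{def:RPE} are needed even with two actions.

\subsection{A game without an admissible Nash equilibrium}
\label{sec:ex1}

This example adapts Example~2.1 of \cite{SS1995} to an arbitrary infinite $A$. Choose a non-isolated point $a^*$, and put $\ell(a)=\rho(a,a^*)$ and $y(\tau)=\int\ell\dif\tau$. Every player has the action set $A$ and the payoff
$$ u(a,\tau)=\ell(a)\max\{0,\,y(\tau)-\ell(a)\}. $$

\begin{claim}
\label{cl:1}
In every Nash equilibrium almost all players choose $a^*$, which is weakly dominated.
\end{claim}

\begin{proof}
Let $\tau$ be an equilibrium summary, and suppose that $y(\tau)>0$. Some action has $0<\ell(a)<y(\tau)$ and earns a positive payoff. Hence all best responses satisfy $\ell(a)<y(\tau)$, and integration gives $y(\tau)<y(\tau)$. So $y(\tau)=0$, that is, $\tau=\delta_{a^*}$. Now take $a,a'$ with $0<\ell(a)<\ell(a')$. Then $u(a,\cdot)\ge0=u(a^*,\cdot)$, with strict inequality at $\delta_{a'}$.
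\end{proof}

\subsection{A game without a symmetric aggregate robust equilibrium}
\label{sec:ex2}

We now place the trading game of Section~\ref{sec:intro} in an arbitrary uncountable $A$. The device of forcing every type to split evenly goes back to \cite{KRS1997}. Here the payoffs are designed so that the even split is weakly dominated.

\paragraph{Payoffs.} Let $C\subseteq[0,1]$ be the Cantor set. The space $A$ contains a homeomorphic copy of $C$, and hence of $C\times\{-1,0,1\}$. Write the points of this copy as $(t,k)$, and put
$$ C_k=C\times\{k\},\qquad A_t=\{(t,-1),(t,0),(t,1)\}. $$
Let $\gamma>0$ be the least distance between two of the sets $C_k$, and let $\psi_k(a)=\max\{0,1-\rho(a,C_k)/\gamma\}$. By the Tietze theorem there is a continuous $\theta\colon A\to[0,1]$ with $\theta(t,k)=t$. For $t\in C$ define
\begin{align*}
d_t(\tau)&=\frac1{1+t}\int_A\psi_0\dif\tau-\int_A(\psi_1-\psi_{-1})\,e^{t\theta}\dif\tau,\\
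v_t(k,\tau)&=k\,d_t(\tau)-\tfrac12|k|\,|d_t(\tau)|,\\
u_t(a,\tau)&=\psi_1(a)v_t(1,\tau)+\psi_{-1}(a)v_t(-1,\tau)-\frac{13}{\gamma}\rho(a,A_t).
\end{align*}
Then $u_t((t,k),\tau)=v_t(k,\tau)$. A player of type $t$ has the payoff $u_t$. Her action set is $A_t$ in the first version of the game and $A$ in the second. In both versions the characteristic depends continuously on $t$.

Since $|d_t|\le1+e<4$, we have $|v_t|\le6$. The first two terms of $u_t$ therefore form a $(12/\gamma)$-Lipschitz function of $a$, and every $a\notin A_t$ is strictly dominated by a nearest point of $A_t$. So the two versions have the same best responses to every belief.

\paragraph{Players.} Take any player space $(I_0,\cI_0,\lambda_0)$. Let $I=[0,1]\times I_0$, with the completed product of Lebesgue measure and $\lambda_0$. This is again a player space.\footnote{Take the completed product of Lebesgue measure with a rich Fubini extension for $I_0$. The Fubini property holds for rectangles and passes to all measurable sets by the monotone class theorem and completeness. A process witnessing richness for $I_0$ does so for $I$ when viewed as constant in the first coordinate.} Fix a strictly increasing map $t\colon[0,1]\to C$; for instance, double the binary digits and read them in base three. Player $i=(x,j)$ has the type $t(x)$, also written $t(i)$. The distribution of types is atomless.

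\begin{claim}
\label{cl:2}
In both versions, every symmetric Nash equilibrium satisfies $h(i)=\sigma_{t(i)}$ for almost all $i$, where $\sigma_t=\frac12\delta_{(t,1)}+\frac12\delta_{(t,-1)}$. This profile is not limit aggregate robust.
\end{claim}

\begin{proof}
Let $h$ be a Nash equilibrium and $\tau=s(h)$. Let $q(i)$ be the probability that $i$ chooses $k=1$ minus the probability that she chooses $k=-1$. Put $z=\tau(C_0)$ and $m(B)=\int_{\{t(i)\in B\}}q\dif\lambda$ for Borel sets $B\subseteq[0,1]$. Then
\begin{equation}
\label{eq:d}
d_t(\tau)=\frac z{1+t}-\int e^{ts}\dif m(s).
\end{equation}
If $d_t(\tau)\ne0$, the unique best response of type $t$ is $k=\operatorname{sign}d_t(\tau)$.

Suppose that $z>0$. The right side of \eqref{eq:d} is analytic in $t\in(-1,\infty)$ and tends to infinity as $t\downarrow-1$. It therefore has finitely many zeros in $[0,1]$. So almost no player chooses $k=0$, which contradicts $z>0$. Hence $z=0$.

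By optimality, $q(i)\,d_{t(i)}(\tau)=|d_{t(i)}(\tau)|$ for almost all $i$. As in the monotonicity argument of \cite{LL2007}, we integrate:
$$ 0\le\int d_t(\tau)\dif m(t)=-\iint e^{ts}\dif m(s)\dif m(t)=-\sum_{n=0}^\infty\frac1{n!}\Bigl(\int t^n\dif m(t)\Bigr)^2. $$
All moments of $m$ vanish, so $m=0$.

If $h$ is symmetric, then $q(x,j)$ depends only on $x$, and it is Lebesgue measurable in $x$ by Fubini's theorem. For every $y\in[0,1]$ we have $\int_0^yq(x)\dif x=m([0,t(y)])=0$. Thus $q=0$ almost everywhere. Together with $z=0$, this gives $h(i)=\sigma_{t(i)}$.

Finally, $u_t(\sigma_t,\tau')=-\frac12|d_t(\tau')|\le0=u_t((t,0),\tau')$ for all $\tau'$. The inequality is strict at the summary in which everyone chooses $k=0$. By \eqref{eq:undom}, the actions $(t,1)$ and $(t,-1)$ are never both best responses to a full-support belief. As all best responses lie in the finite set $A_t$, no sequence of best responses to such beliefs converges to $\sigma_t$.
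\end{proof}

\begin{rmk}
The product structure of $I$ serves only to make a symmetric profile a measurable function of the type. On an arbitrary player space, let $t\colon I\to C$ have an atomless distribution. The same proof shows that the conditional expectation of $q$ given $t$ vanishes. So no limit aggregate robust Nash equilibrium is a Borel function of the characteristic. In this measurable sense of symmetry, Theorem~\ref{thm:sharp}(2) holds on each fixed player space.
\end{rmk}

\subsection{A two-action game without a common perturbation}
\label{sec:ex3}

Aggregate robustness lets each player choose her own beliefs. In a finite game, by contrast, one sequence of trembles justifies all the strategies of a perfect equilibrium. The following game shows that this cannot be required of large games.

Let $A_i=A=\{a,b\}$, and identify a summary with the share $x\in[0,1]$ of players choosing $a$. For $k\ge1$ put $x_k=\frac12-2^{-k}$ and $m_k=2^{-k-1}$. Let $\chi_k$ be the function on $[0,1]$ that equals $1$ at $x_k$, vanishes at the other points $x_j$ and on $[\frac12,1]$, and is linear on each $[x_j,x_{j+1}]$. Take independent standard normal variables $X_1,X_2,\ldots$ on $(I,\cI,\lambda)$, modified on a null set so that $\sum_k2^{-k}|X_k(i)|<\infty$ for all $i$. Define
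$$ u_i(b,x)=0,\qquad u_i(a,x)=\sum_{k\ge1}2^{-k}\chi_k(x)\bigl(X_k(i)-m_k\bigr)-\max\{0,x-\tfrac12\}. $$
The series converges uniformly in $x$, so this is a large game.

\begin{claim}
\label{cl:3}
Against any full-support belief, almost every player has a unique best response. There is no sequence of full-support beliefs for which these best responses converge in measure to a Nash equilibrium.
\end{claim}

\begin{proof}
For a belief $\mu$, put $w_k=2^{-k}\int\chi_k\dif\mu$ and $w_0=\int\max\{0,x-\frac12\}\dif\mu$. If $w=(w_k)_{k\ge1}$ is nonzero, let
$$ e=\frac w{\|w\|_2},\qquad Z=\sum_{k\ge1}e_kX_k,\qquad y=\sum_{k\ge1}e_km_k+\frac{w_0}{\|w\|_2}. $$
Then $Z$ is standard normal and $u_i(a,\mu)=\|w\|_2(Z(i)-y)$. So ties have measure zero, and $a$ is chosen on the set $\{Z>y\}$. This applies in particular when $\mu$ has full support.

Every Nash equilibrium has $x=\frac12$. Indeed, if $x>\frac12$, nobody chooses $a$. If $x_k\le x<x_{k+1}$, then for $\mu=\delta_x$ we have $0<y\le m_k+m_{k+1}\le2m_k$. The share choosing $a$ is then at least
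$$ \tfrac12-\frac{2m_k}{\sqrt{2\pi}}>\tfrac12-m_k=x_{k+1}>x. $$

Now take full-support beliefs $\mu^n$, with associated $e^n$, $Z^n$, $y_n$ and $E_n=\{Z^n>y_n\}$. Suppose that the best responses converge in measure to a Nash equilibrium. Then $1_{E_n}\to1_E$ in $L^1(\lambda)$ for a set $E$ with $\lambda(E)=\frac12$, and so $y_n\to0$. Since $0\le e^n_k\le y_n/m_k$, the unit vectors $e^n$ converge weakly to zero in $\ell^2$. For fixed $l$, the correlation of the jointly normal variables $Z^l$ and $Z^n$ therefore tends to zero. Hence
$$ \lambda(E_l\cap E)=\lim_{n\to\infty}\lambda(E_l\cap E_n)=\tfrac12\lambda(E_l). $$
Letting $l\to\infty$ gives $\frac12=\frac14$, a contradiction.
\end{proof}

In this game, no Nash equilibrium has a common sequence of full-support beliefs to which almost every player's strategy is eventually a best response. Likewise, if Definition~\ref{def:RPE} required $h^n\to h$ almost everywhere, or only in measure, the game would have no robust perfect equilibrium. The reason is that $h^n(i)$ gives probability at least $1-\eps_n$ to the unique best response, outside a set of players of measure less than $\eps_n$.

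\section{Applications: Population games and congestion games}
\label{sec:app}

Theorem~\ref{thm:exist} covers congestion games in which drivers have different origins and destinations and also choose a departure time from a compact interval, provided that costs are continuous. Such games have pure robust perfect equilibria, and symmetric ones if the drivers fall into countably many classes. In this section we return to a finite set $A$, where more can be said.

\subsection{A characterization for finitely many populations}

A \emph{population game} is a large game in which $A$ is finite and $G$ takes finitely many values. Say that a full-support belief $\nu$ \emph{sustains} a summary $\tau$ if there is a profile $b$ with $s(b)=\tau$ such that almost every $b(i)$ is a best response both to $\tau$ and to $\nu$.

\begin{prop}
\label{prop:char}
A profile $h$ of a population game is a robust perfect equilibrium if and only if it is a Nash equilibrium and, for almost every $i$, the strategy $h(i)$ is a best response to some full-support belief that sustains $s(h)$. Every robust perfect equilibrium of a population game is fully rational.
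\end{prop}

What robust perfection adds to aggregate robustness is thus a consistency requirement. The belief that justifies one player's strategy must allow the whole population to reproduce the summary. With one population, for example a congestion game with one origin and one destination, the test needs no beliefs at all.

\begin{cor}
\label{cor:one}
Suppose that $A$ is finite and all players have the characteristic $(A,u)$. A Nash equilibrium $h$ is robust perfect if and only if the mixed action $s(h)$ is not weakly dominated.
\end{cor}

This parallels the characterization of perfect equilibria in two-player games; see \citet[Lemma~4]{Pearce1984} and \citet[Theorem~3.2.2]{vanDamme1991}. With two actions, a weakly dominated mixture must use a weakly dominated pure action, so the corollary contains Proposition~3 of CQSS on two-path networks. It also explains the example in their Subsection~3.3, where the summary $(\frac13,\frac13,\frac13)$ is weakly dominated by the safe action.

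\subsection{Common perturbations}

The game in Subsection~\ref{sec:ex3} has payoffs of infinite dimension, and this is necessary.

\begin{prop}
\label{prop:common}
Suppose that $A$ is finite and that the functions $u_i(a,\cdot)$, for $i\in I$ and $a\in A$, span a finite-dimensional space. Then there are a fully rational symmetric robust perfect equilibrium $h$ and a single sequence of full-support beliefs $\mu^n\to\delta_{s(h)}$ with the following property. For almost every $i$, the strategy $h(i)$ is a best response to $\mu^n$ for all large $n$.
\end{prop}

The hypothesis holds, for instance, in a congestion game with fixed tolls and an arbitrary distribution of values of time.

\section{Technical preparation and proofs}
\label{sec:proofs}

\subsection{Technical background}
\label{sec:background}

A \emph{Fubini extension} is a probability space $(I\times\Omega,\cW,\bQ)$ that extends the usual product of $(I,\cI,\lambda)$ and $(\Omega,\cF,\bP)$ and has the following property. Every $\bQ$-integrable function has almost all its sections integrable, and both its iterated integrals exist and equal its $\bQ$-integral. A process $g$ is \emph{essentially pairwise independent} if, for almost all $i$, the variables $g_i$ and $g_j$ are independent for almost all $j$. The extension is \emph{rich} if it carries a measurable process of this kind with each $g_i$ uniform on $[0,1]$. The next two lemmas are Proposition~5.3 and Corollary~2.9 of \cite{Sun2006}. In both, $X$ is a Polish space.

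\begin{lem}[Universality]
\label{lem:univ}
On a rich Fubini extension, for every measurable $h\colon I\to\cM(X)$ there is a measurable, essentially pairwise independent process $g\colon I\times\Omega\to X$ with $\bP g_i^{-1}=h(i)$ for almost all $i$.
\end{lem}

\begin{lem}[Exact law of large numbers]
\label{lem:ELLN}
If $g\colon I\times\Omega\to X$ is measurable on a Fubini extension and essentially pairwise independent, then $\lambda g_\omega^{-1}=\int_I\bP g_i^{-1}\dif\lambda(i)$ for almost all $\omega$.
\end{lem}

We also use three standard facts; see \citet[Chapters~17 and~18]{AB2006}. By the maximum theorem, the set
$$ \Gamma=\{(c,a,\mu):a\in\Br_c(\mu)\} $$
is closed. For each $\mu$, the correspondence $c\mapsto\Br_c(\mu)$ has a Borel selection. Finally, there are Borel maps $a_k\colon\cC\to A$, $k\ge1$, such that $\{a_k(c)\}_k$ is a dense subset of $A_c$ for every $c$. We fix the Borel map $r(c)=\sum_k2^{-k}\delta_{a_k(c)}$, which satisfies $\supp r(c)=A_c$.

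The next lemma is a known form of purification for countably many actions; compare \cite{KS1995}. We include a short proof.

\begin{lem}
\label{lem:pur}
Let $(T,\kappa)$ be an atomless finite measure space and $D$ a countable set. Let $p_a\ge0$, $a\in D$, be measurable functions with $\sum_ap_a=1$ almost everywhere. Then there is a measurable $f\colon T\to D$ such that $p_{f(t)}(t)>0$ almost everywhere and $\kappa(f=a)=\int p_a\dif\kappa$ for all $a$.
\end{lem}

\begin{proof}
Let $Q$ be the set of $q\in L^2(\kappa)^D$ such that $0\le q_a\le1_{\{p_a>0\}}$ and $\int q_a\dif\kappa=\int p_a\dif\kappa$ for all $a$, and $\sum_{a\in F}q_a\le1$ for all finite $F\subseteq D$. It is nonempty, convex and compact in the product of the weak topologies, so it has an extreme point $q$. The integral constraints force $\sum_aq_a=1$ almost everywhere.

If $q$ is not $\{0,1\}$-valued, there are $a\ne a'$, a number $\delta>0$ and a set of positive measure on which $q_a,q_{a'}\ge\delta$. Split this set into two parts of equal measure. Move mass $\delta$ from $a$ to $a'$ on one part and from $a'$ to $a$ on the other. This change and its opposite both stay in $Q$, which contradicts extremality. So we can define $f$ by $q_{f(t)}(t)=1$.
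\end{proof}

\subsection{Test sequences and their realizations}

The main step is to separate the optimal part of a perturbed strategy from its tremble. The optimal part can then be purified without changing anyone's belief.

A \emph{test sequence} for $\tau\in\Delta$ consists of numbers $\eps_n\in(0,1)$ with $\eps_n\to0$, sets $I^n\in\cI$ with $\lambda(I^n)>1-\eps_n$, full-support beliefs $\nu^n$, and profiles $b^n$ and $r^n$. Writing
$$ h^n=(1-\eps_n)b^n+\eps_nr^n,\qquad \mu^n=(1-\eps_n)\delta_{s(h^n)}+\eps_n\nu^n, $$
we require that
\begin{itemize}
\item $\supp r^n(i)=A_i$ for almost all $i$;
\item $b^n(i)$ is a best response to $\mu^n$ for all $i\in I^n$;
\item $s(h^n)\to\tau$.
\end{itemize}
Each $h^n$ is then an $\eps_n$-robust perfect equilibrium with rational players $I^n$, and $\mu^n\to\delta_\tau$.

Fix a countable base $U_1,U_2,\ldots$ of $A$, and define
\begin{equation}
\label{eq:R}
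S_m(i)=\sum_{n:\,i\in I^n}b^n(i)(U_m),\qquad R(i)=A\setminus\bigcup_{m:\,S_m(i)<\infty}U_m.
\end{equation}
Each $R(i)$ is closed, and the set $\{(i,a):a\in R(i)\}$ is product measurable.

\begin{lem}[Realization]
\label{lem:real}
Fix a test sequence for $\tau$ and a measurable $h\colon I\to\Delta$ with $\int_Ih\dif\lambda=\tau$.
\begin{enumerate}[label=(\arabic*)]
\item $R(i)\subseteq\Br_i(\tau)\cap\overline{W_i}$ for all $i$.
\item Let $J\in\cI$. Suppose that for almost every $i\in J$, $h(i)$ is a Dirac measure at a point of $R(i)$. Suppose that for almost every $i\notin J$, there is a subsequence along which $i\in I^n$ and $b^n(i)\to h(i)$. Then $h$ is a robust perfect equilibrium.
\item If $h(i)(R(i))=1$ for almost all $i$, then $h$ is a limit admissible Nash equilibrium and is ex post robust perfect.
\end{enumerate}
If $\lambda(I^n)=1$ for all $n$, then $h$ in (2) and almost all realizations in (3) are fully rational.
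\end{lem}

\begin{proof}
(1) Every neighborhood of a point $a\in R(i)$ meets $\Br_i(\mu^n)$ for infinitely many $n$. So $a$ is a limit of actions $a^k\in\Br_i(\mu^{n_k})$ with $n_k\to\infty$. These actions lie in $W_i$ by \eqref{eq:undom}, and $a\in\Br_i(\tau)$ because $\Gamma$ is closed.

(2) We use independent draws and the Borel--Cantelli lemma, an idea from the proof of Theorem~1 in CQSS. Apply Lemma~\ref{lem:univ} to the map $i\mapsto\bigotimes_nb^n(i)\in\cM(A^{\mathbb N})$. This gives essentially pairwise independent processes $x^n\colon I\times\Omega\to A$ such that, for almost every $i$, the variables $x^1_i,x^2_i,\ldots$ are independent with laws $b^1(i),b^2(i),\ldots$. Let $E$ be the set of pairs $(i,\omega)$ such that
\begin{itemize}
\item for all $n$, $x^n(i,\omega)\in A_i$, and $x^n(i,\omega)\in\Br_i(\mu^n)$ if $i\in I^n$;
\item for every $m$ with $S_m(i)=\infty$, there are infinitely many $n$ with $i\in I^n$ and $x^n(i,\omega)\in U_m$.
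\end{itemize}
The set $E$ is measurable on the Fubini extension. By the second Borel--Cantelli lemma, $\bP(E_i)=1$ for almost all $i$. Hence $\lambda(E_\omega)=1$ for almost all $\omega$. Lemma~\ref{lem:ELLN}, applied to the process $(1_J(i),x^n(i,\omega))$, also shows that for almost all $\omega$,
\begin{equation}
\label{eq:same}
\int_J\delta_{x^n(i,\omega)}\dif\lambda(i)=\int_Jb^n(i)\dif\lambda(i)\quad\text{for all }n.
\end{equation}

Fix one $\omega$ with both properties. Let $\tilde b^n(i)=\delta_{x^n(i,\omega)}$ for $i\in J$ and $\tilde b^n(i)=b^n(i)$ otherwise, and put $\tilde h^n=(1-\eps_n)\tilde b^n+\eps_nr^n$. By \eqref{eq:same}, $s(\tilde h^n)=s(h^n)$. So $\tilde h^n$ is an $\eps_n$-robust perfect equilibrium with the same belief $\mu^n$ and with rational players $I^n\cap E_\omega$, and $s(\tilde h^n)\to\tau$.

If $i\in J\cap E_\omega$ and $a\in R(i)$, the second property of $E$ gives a subsequence along which $i\in I^n$ and $x^n(i,\omega)\to a$. Along it, $\tilde h^n(i)\to\delta_a$. For $i\notin J$, the required subsequence exists by assumption. This verifies Definition~\ref{def:RPE}.

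(3) The first two properties follow from (1). Let $g$ represent $h$. The set $\{(i,\omega):g(i,\omega)\in R(i)\}$ is measurable and has probability one. By the Fubini property and Lemma~\ref{lem:ELLN}, almost every $\omega$ satisfies $s(g_\omega)=\tau$ and $g_\omega(i)\in R(i)$ for almost all $i$. Apply (2) to $g_\omega$ with $J=I$.

The last assertion holds because $\lambda(I^n\cap E_\omega)=\lambda(I^n)$ in the proof of (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prop}}
\label{sec:pf1}

Let $h^n$ be $\eta_n$-robust perfect equilibria approximating $h$ as in Definition~\ref{def:RPE}, with rational players $I^n$ and beliefs $\mu^n$. We may assume that $\eta_n<\frac12$. Put $\eps_n=2\eta_n$. For $i\in I^n$, let $b^n(i)$ be $h^n(i)$ conditioned on $\Br_i(\mu^n)$. For $i\notin I^n$, let $b^n(i)=h^n(i)$. This defines a measurable map because $\Gamma$ is closed. Set
$$ r^n=\frac{h^n-(1-\eps_n)b^n}{\eps_n}. $$
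We have $(1-\eta_n)b^n(i)\le h^n(i)$ and $1-\eps_n\le(1-\eta_n)^2$, so
$$ \tfrac12h^n(i)\le r^n(i)\le\eps_n^{-1}h^n(i). $$
Thus $r^n(i)$ is a probability measure with the same support as $h^n(i)$. Also, if $\mu^n=(1-\eta_n)\delta_{s(h^n)}+\eta_n\nu$, then $\mu^n=(1-\eps_n)\delta_{s(h^n)}+\eps_n\nu^n$ with $\nu^n=\frac12(\delta_{s(h^n)}+\nu)$. We have obtained a test sequence for $s(h)$ with the same sets $I^n$.

For almost every $i$ there is a subsequence along which $i\in I^n$ and $h^n(i)\to h(i)$. Along it, $b^n(i)\to h(i)$ as well, and $b^n(i)$ is a best response to $\mu^n$. So $h$ is limit aggregate robust.

If $h(i)(U_m)>0$, the portmanteau theorem shows that $b^n(i)(U_m)$ is eventually bounded away from zero along this subsequence. Hence $S_m(i)=\infty$. It follows that $h(i)(R(i))=1$, and Lemma~\ref{lem:real}(3) gives the Nash property, limit admissibility and part (2). The statement about finite action sets follows from the end of Subsection~\ref{sec:props}. \qed

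\subsection{Proof of Theorem~\ref{thm:exist}}
\label{sec:pf2}

\paragraph{Step 1: a symmetric test sequence.} We use the distributional method of \cite{MasColell1984}. Fix a full-support belief $\nu$, which exists since $\Delta$ is separable, and put $\bar r=\int r\dif\kappa$. Let $Y$ be the set of $\pi\in\cM(\cC\times A)$ with first marginal $\kappa$. It is convex, and compact by Prokhorov's theorem. Write $\pi_A$ for the second marginal. For $\eps\in(0,1)$ define
\begin{align*}
\mu_\eps(\pi)&=(1-\eps)\delta_{(1-\eps)\pi_A+\eps\bar r}+\eps\nu,\\
\Phi(\pi)&=\bigl\{\pi'\in Y:a\in\Br_c(\mu_\eps(\pi))\text{ for $\pi'$-almost all }(c,a)\bigr\}.
\end{align*}
The values of $\Phi$ are convex, and they are nonempty by measurable selection. The condition $\pi'\in\Phi(\pi)$ says that $\pi'\otimes\delta_{\mu_\eps(\pi)}$ gives probability one to the closed set $\Gamma$. Since $\mu_\eps$ is continuous, $\Phi$ has a closed graph. By the Kakutani--Fan--Glicksberg theorem, it has a fixed point.

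Let $\pi^n$ be a fixed point for $\eps_n=1/(n+1)$, and let $\mu^n=\mu_{\eps_n}(\pi^n)$. Pass to a subsequence so that $\pi^n\to\pi\in Y$. Disintegrate $\pi^n$ and $\pi$ over $\kappa$ into Borel maps $\beta^n,\beta\colon\cC\to\Delta$. After a change on a $\kappa$-null set, $\beta^n(c)$ is a best response to $\mu^n$ for all $c$. Then
$$ b^n=\beta^n\circ G,\qquad r^n=r\circ G,\qquad \nu^n=\nu,\qquad I^n=I $$
define a test sequence for $\pi_A$. Put $h=\beta\circ G$, so that $\int_Ih\dif\lambda=\pi_A$.

\paragraph{Step 2: proof of (1) and (2).} For every Borel set $B\subseteq\cC$,
\begin{equation}
\label{eq:stable}
\int_B\beta^n\dif\kappa\to\int_B\beta\dif\kappa\quad\text{weakly, as finite measures on }A.
\end{equation}
To see this, approximate $1_B$ in $L^1(\kappa)$ by bounded continuous functions. The error is uniform in $n$, since all the $\pi^n$ have the first marginal $\kappa$.

Let $B_m=\{c:\sum_n\beta^n(c)(U_m)<\infty\}$. On $B_m$ we have $\beta^n(c)(U_m)\to0$. By \eqref{eq:stable}, the portmanteau theorem and dominated convergence,
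$$ \int_{B_m}\beta(c)(U_m)\dif\kappa(c)\le\liminf_{n\to\infty}\int_{B_m}\beta^n(c)(U_m)\dif\kappa(c)=0. $$
This holds for every $m$, so \eqref{eq:R} gives $h(i)(R(i))=1$ for almost all $i$. Lemma~\ref{lem:real}(3) now proves (2). Taking one suitable realization of $h$ proves (1).

\paragraph{Step 3: proof of (3).} Let $\cC_0$ be the Borel set of $c$ with $\kappa(\{c\})=0$, and let $J=G^{-1}(\cC_0)$. The restriction of $\kappa$ to $\cC_0$ is atomless. By hypothesis, $\beta(c)(D)=1$ for almost all $c\in\cC_0$. Lemma~\ref{lem:pur} gives a Borel map $f\colon\cC_0\to D$ with $\beta(c)(\{f(c)\})>0$ almost everywhere and
$$ \int_{\cC_0}\delta_{f(c)}\dif\kappa(c)=\int_{\cC_0}\beta\dif\kappa. $$
Define $h'(i)=\delta_{f(G(i))}$ for $i\in J$ and $h'(i)=h(i)$ otherwise. Then $h'$ is a Borel function of the characteristic, and its summary is $\pi_A$.

For almost every $i\in J$, the point $f(G(i))$ is an atom of $h(i)$ and therefore lies in $R(i)$. For $i\notin J$, \eqref{eq:stable} with $B=\{G(i)\}$ gives $b^n(i)\to h'(i)$. By Lemma~\ref{lem:real}(2), $h'$ is a fully rational robust perfect equilibrium. \qed

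\subsection{Proof of Theorem~\ref{thm:sharp}}

In part (1), (a) implies (b) by Theorem~\ref{thm:prop}. Next, (b) implies (c) by Theorems~\ref{thm:prop} and~\ref{thm:exist}(1), and (c) implies (a) by Claim~\ref{cl:1}.

In part (2), (a) implies (b) by Theorem~\ref{thm:exist}(3) with $D=A$. Next, (b) implies (c) by Theorem~\ref{thm:prop}, and (c) implies (a) by Claim~\ref{cl:2}.

The game of Claim~\ref{cl:1} has $A_i=A$. The game of Claim~\ref{cl:2} has one version with $A_i=A$ and one with three actions per player. This proves the statements about the restricted classes. \qed

\subsection{Proofs of the results in Section~\ref{sec:app}}

Consider a population game, and let $\cC_1$ be the finite set of characteristics of positive measure. We use the $\ell^1$ norm on $\Delta$. Define the payoff vector $F(\mu)=(u_c(a,\mu))_{c\in\cC_1,\,a\in A}$, and let $K$ be the convex hull of the compact set $F(\Delta)$. Writing $\ri$ for relative interior, we have
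\begin{equation}
\label{eq:ri}
\{F(\nu):\nu\text{ is a full-support belief}\}=\ri K.
\end{equation}
Indeed, suppose that $F(\nu)$ lies on the relative boundary of $K$. Then some affine function vanishes at $F(\nu)$ and is nonnegative, but not identically zero, on $K$. Its composition with $F$ is a nonnegative, nonzero continuous function on $\Delta$ with zero $\nu$-integral, so $\nu$ does not have full support. Conversely, fix a full-support belief $\nu_0$. Every point of $\ri K$ equals $\alpha F(\nu_0)+(1-\alpha)F(\mu)$ for some $\alpha\in(0,1)$ and some belief $\mu$.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Put $\tau=s(h)$.

\emph{Necessity.} A robust perfect equilibrium is a Nash equilibrium by Theorem~\ref{thm:prop}. Take the test sequence from Subsection~\ref{sec:pf1}. Since $\Gamma$ is closed and $A$ and $\cC_1$ are finite, $\Br_c(\mu^n)\subseteq\Br_c(\tau)$ for all $c\in\cC_1$ and all large $n$. For almost every $i$, the strategy $h(i)$ is a best response to $\mu^n$ along a subsequence. Thin this subsequence so that, for each $c\in\cC_1$, the set $\Br_c(\mu^n)$ is a fixed subset $B_c$ of $\Br_c(\tau)$. Along it, $s(b^n)$ is within $2\eps_n$ of the compact set
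$$ \Bigl\{\sum_{c\in\cC_1}\kappa(\{c\})\sigma_c:\sigma_c\in\cM(B_c)\Bigr\}. $$
As $s(b^n)\to\tau$, this set contains $\tau$. So every belief in the thinned subsequence sustains $\tau$.

\emph{Sufficiency.} A belief $\nu$ enters the condition only through the family $(\Br_c(\nu))_{c\in\cC_1}$, and there are finitely many such families. So there are full-support beliefs $\nu_1,\ldots,\nu_M$ sustaining $\tau$, with associated profiles $b_1,\ldots,b_M$, and a measurable partition $I_1,\ldots,I_M$ of almost all of $I$ such that $h(i)$ is a best response to $\nu_j$ for $i\in I_j$.

Fix $\eps\in(0,1)$. By \eqref{eq:ri} and the continuity of $F$, there is $\gamma\in(0,\eps)$ such that, for all $j$ and all $\tau'\in\Delta$ with $\|\tau'-\tau\|\le4\gamma$,
$$ F(\nu_j)+\frac{1-\eps}{\eps}\bigl(F(\tau)-F(\tau')\bigr)\in\ri K. $$
By \eqref{eq:ri} again, this point equals $F(\nu')$ for a full-support belief $\nu'$. The beliefs $(1-\eps)\delta_{\tau'}+\eps\nu'$ and $(1-\eps)\delta_\tau+\eps\nu_j$ then give the same payoffs.

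Split each $I_j$ into finitely many sets $J$ of measure at most $\gamma$. For such a $J\subseteq I_j$, let $b^J$ equal $h$ on $J$ and $b_j$ elsewhere, and put $h^J=(1-\gamma)b^J+\gamma\,(r\circ G)$. Then $\|s(h^J)-\tau\|\le4\gamma$. Almost every $b^J(i)$ is a best response both to $\tau$ and to $\nu_j$, and hence to $(1-\eps)\delta_\tau+\eps\nu_j$. Taking $\tau'=s(h^J)$ above shows that $h^J$ is an $\eps$-robust perfect equilibrium in which almost all players are rational. Moreover, $\|h^J(i)-h(i)\|\le2\eps$ for $i\in J$.

List the finitely many profiles $h^J$ for $\eps=\frac12$, then those for $\eps=\frac13$, and so on. Almost every player lies in one of the sets $J$ in each round. The resulting sequence shows that $h$ is a fully rational robust perfect equilibrium.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $h$ be a Nash equilibrium and $\tau=s(h)$. Almost every $h(i)$ is concentrated on $\supp\tau$, and a full-support belief sustains $\tau$ exactly when the mixed action $\tau$ is a best response to it. By Proposition~\ref{prop:char}, $h$ is robust perfect if and only if $\tau$ is a best response to some full-support belief. In that case $\tau$ is not weakly dominated, by \eqref{eq:undom}.

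Otherwise, \eqref{eq:ri} shows that $\ri K$ is disjoint from the polyhedral cone
$$ N=\{v\in\bR^A:(\delta_a-\tau)\cdot v\le0\text{ for all }a\in A\}. $$
A nonempty polyhedral set that misses the relative interior of a nonempty convex set can be separated from it by a hyperplane not containing that convex set \citep[Theorem~20.2]{Rockafellar1970}. Since $N$ is a cone, we obtain a vector $w$ with $w\cdot v\le0$ on $N$, $w\cdot v\ge0$ on $K$, and $w\cdot v>0$ somewhere on $K$. By Farkas' lemma, $w$ is a nonnegative combination of the vectors $\delta_a-\tau$. Hence $w$ is a positive multiple of $\xi-\tau$ for some $\xi\in\Delta$, and $\xi$ weakly dominates $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
We use the argument behind the lexicographic decomposition of \cite{BBD1991}. Any sequence of linear functionals $L_n$ on a finite-dimensional space $V$ has a subsequence along which, for every $v\in V$, the sign of $L_n(v)$ is eventually constant. This follows by induction on $\dim V$. It is clear if $L_n=0$ infinitely often. Otherwise, pass to a subsequence with $L_n/\|L_n\|\to L\ne0$. This settles every $v\notin\ker L$, and the induction hypothesis applies to the restrictions to $\ker L$.

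Let $V$ be the span of the functions $u_i(a,\cdot)$, and let $L_n(v)=\int v\dif\mu^n$ for the beliefs in Step~1 of Subsection~\ref{sec:pf2}. Pass to a subsequence as above, and carry out Steps~2 and~3 along it with $D=A$. For every $i$, the set $\Br_i(\mu^n)$ is eventually constant. As $A$ is finite, this eventual set contains $R(i)$. The equilibrium $h'$ of Step~3 satisfies $h'(i)(R(i))=1$ for almost all $i$, so it has the required property.
\end{proof}

\end{document}
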